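\documentclass[10pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\title[Vanishing times of Schr\"odinger waves]{The times at which a Schr\"odinger wave vanishes on an open set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainlem}{Main Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Cp}{\mathbb C_+}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
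\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{abstract}
We prove that a nonzero solution of a Schr\"odinger equation with semibounded Hamiltonian vanishes on a given open set only at a discrete set of times $t$, over which $\sum (1+t^2)^{-1}$ converges. Hence it has full support at all but countably many times. For the free equation we show that this condition characterizes the vanishing times on a ball, and in dimension at least two we characterize the distance from a point to the support, as a function of time, by an entropy condition.
\end{abstract}

\keywords{Schr\"odinger equation, unique continuation, Hegerfeldt's theorem, Davies--Gaffney estimate, singular inner function, Korenblum entropy. MSC 2020 codes: 35B60, 35Q41, 30H20, 81Q10, 93B07.}

\maketitle

\section{Introduction}

This paper determines how often a solution $u(t)=e^{-itH}f$ of a Schr\"odinger equation can vanish on a fixed open set $\omega$, that is, how often a quantum particle can be absent from $\omega$ with certainty. We show that the set $E_\omega$ of such times satisfies
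\begin{equation}\label{summable}
\sum_{t\in E_\omega}\frac1{1+t^2}<\infty
\end{equation}
unless $f=0$. In particular a bounded interval contains only finitely many of them. Here $H$ is a semibounded Schr\"odinger operator, possibly with a magnetic field and Coulomb singularities, on a domain or a Riemannian manifold. No condition is imposed on $f\in L^2$, on the size of $\omega$, or on the classical trajectories. When $H=-\Delta$ on $\R^d$ and $\omega$ is a ball, every set that satisfies \eqref{summable} occurs.

The question belongs to the study of instantaneous spreading and of unique continuation. We recall the work that is closest to it.

Masuda \cite{Masuda} proved unique continuation for the Schr\"odinger equation from open subsets of space-time. The consequences of positivity of the energy for localization were developed by Hegerfeldt \cite{Heg1} and by Hegerfeldt and Ruijsenaars \cite{HR}. They culminate in Hegerfeldt's dichotomy \cite{Heg2,Heg3}: the probability of finding the particle in $\omega$ is either zero at all times, or positive outside a closed set of times of Lebesgue measure zero. This theorem does not say which null sets can occur for a Schr\"odinger operator, and we know of no later result that excludes even a convergent sequence. The abstract hypotheses of the dichotomy cannot exclude it. They allow the probability to be $|\widehat b(t)|^2$ with $b$ integrable and supported on a half-line, and by Carleson's work \cite{Carleson1} such a function can vanish on a Cantor set.

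A second group of results concerns two instants. For wide classes of equations, a solution that vanishes on a half-space, or outside a ball, at two times is zero; see \cite{Zhang,IK} and the survey \cite{EKPV}. Wang, Wang and Zhang \cite{WWZ} proved corresponding inequalities for the free equation and related them to impulse control. They also proposed extending their results to potentials and bounded domains. Discrete sets of points at two times are treated in \cite{JPR}. In these results the set where the solution vanishes is unbounded. For bounded sets two instants are not enough, by a theorem of Amrein and Berthier \cite{AB}; see also de Branges \cite{dB} for the Hankel transform.

Our contribution is to find the exact threshold between these two situations. The proof combines positivity of the energy with locality of $H$. If $u(t)$ vanishes near a set $K$, then the heat flow started from $u(t)$ reaches $K$ with a Gaussian delay, by the estimate of Gaffney and Davies \cite{Gaffney,Davies}. Coulhon and Sikora \cite{CS} extended that estimate to complex time by the Phragm\'en--Lindel\"of theorem. We observe that the factors which come from different times $t$ multiply. Each of them is a singular inner factor of one and the same bounded holomorphic function, and the total mass of these factors must be finite. The argument also gives a unique continuation inequality at finitely many instants, valid for potentials and bounded domains.

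For the free equation we go further and ask which functions of $t$ have the form $\dist(0,\supp u(t))$. In dimension $d\ge2$ the answer is an entropy condition, the one by which Korenblum \cite{Korenblum} described the singular parts of holomorphic functions of power growth in the disc (cf.\ \cite{HKZ}). The two facts about such functions that we need are special cases of his theory, and we include direct proofs. In dimension one we prove the necessity of the entropy condition, but sufficiency only under a stronger summability condition.

The material is arranged as follows. Section \ref{sec:prelim} fixes the class of Hamiltonians and collects standard tools. In Section \ref{sec:gaps} we define the gap function of a solution, and express it for the free equation by a Gaussian transform. Section \ref{sec:prep} contains two lemmas on holomorphic functions. The main result and its consequences are proved in Section \ref{sec:main}. In Section \ref{sec:exist} we construct solutions with assigned gaps, using a harmonic function that is built in Appendix \ref{appendix}.

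\section{Preliminaries}\label{sec:prelim}

The $L^2$ norm and inner product are written $\|\cdot\|$ and $(\cdot,\cdot)$, the indicator function of $K$ is $\one_K$, and $\supp$ is the essential support. The notation $a\lesssim b$ means $a\le Cb$ with a constant $C$. A sum of nonnegative terms over $t\in\R$ is the supremum of its finite subsums.

Let $\Cp=\{\re\zeta>0\}$, let $\D$ be the unit disc and $\T$ its boundary. We identify $\Cp$ with $\D$ by
\[
z=z(\zeta)=\frac{1-\zeta}{1+\zeta},\qquad w_t=z(it)=-e^{-2\pi i\theta(t)},\qquad \theta(t)=\frac12+\frac{\arctan t}{\pi}.
\]
With the Poisson kernel $P(z,w)=(1-|z|^2)/|w-z|^2$ we then have
\begin{equation}\label{cayley}
1-|z|^2=\frac{4\re\zeta}{|1+\zeta|^2},\qquad P(z,w_t)=(1+t^2)\re\frac1{\zeta-it}.
\end{equation}

Let $M$ be a connected smooth Riemannian manifold without boundary, not necessarily complete. Let $A$ be a smooth real one-form and let $V\in L^2_{\rm loc}(M)$ be real. We assume that $V$ is locally bounded on $M\setminus Z$, where $Z$ is a closed null set with connected complement, and that the form
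\[
q(v)=\int_M |\dd v-iAv|^2+V|v|^2,\qquad v\in C_c^\infty(M),
\]
is bounded below. Adding a constant to $V$ only changes solutions by a phase, so we assume $q\ge0$. The Friedrichs extension $H\ge0$ of the corresponding differential operator is called an \emph{admissible Hamiltonian}. Examples are Dirichlet Laplacians on arbitrary domains, Laplace--Beltrami operators, the harmonic oscillator, and $N$-body Coulomb Hamiltonians on $\R^{3N}$. By mollification, the form domain contains the compactly supported Lipschitz functions, and $q$ is given by the same formula on them.

The next three lemmas are standard. The first is the Davies--Gaffney estimate \cite{Gaffney,Davies}.

\begin{lem}\label{DG}
Let $H$ be admissible, $K\subseteq M$ nonempty and open, $0\ne f\in L^2(M)$ and $D=\dist(K,\supp f)$. Then
\[
\|\one_Ke^{-sH}f\|\le e^{-D^2/(4s)}\|f\|,\qquad s>0.
\]
\end{lem}

\begin{proof}
If $\chi$ is real, bounded and Lipschitz, and $v$ is Lipschitz with compact support, then
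\begin{equation}\label{IMS}
q(\chi v)=\re q(v,\chi^2v)+\|v\,\dd\chi\|^2.
\end{equation}
Add this to the same identity for $(c-\chi^2)^{1/2}$, where $c=1+\sup\chi^2$. Since $q\ge0$, we get $q(\chi v)\lesssim q(v)+\|v\|^2$. Thus multiplication by any such $\chi$ is continuous on the form domain, and \eqref{IMS} holds there.

Take $\chi=\exp(k\min(\dist(\cdot,\supp f),D))$ with $k\ge0$, and $v=e^{-sH}f$. By \eqref{IMS},
\[
\partial_s\|\chi v\|^2=-2\re q(v,\chi^2v)\le2k^2\|\chi v\|^2.
\]
Hence $e^{kD}\|\one_Kv\|\le e^{k^2s}\|f\|$, and we choose $k=D/(2s)$.
\end{proof}

\begin{lem}\label{UC}
Let $H$ be admissible and $K\subseteq M$ nonempty and open. If $\one_Ke^{-sH}f=0$ for all $s>0$, then $f=0$.
\end{lem}

\begin{proof}
The function
\[
W(y,\cdot)=e^{-y\sqrt H}f=\frac y{2\sqrt\pi}\int_0^\infty s^{-3/2}e^{-y^2/(4s)}e^{-sH}f\,\dd s,\qquad y>0,
\]
vanishes on $(0,\infty)\times K$ and satisfies $-\partial_y^2W+HW=0$. On the connected manifold $(0,\infty)\times(M\setminus Z)$ this is a second order elliptic equation with smooth real principal part and locally bounded lower order coefficients, so $W\in H^2_{\rm loc}$ there. By Aronszajn's theorem \cite{Aronszajn}, a solution of such an equation that vanishes on a nonempty open set vanishes identically. Letting $y\to0$ gives $f=0$.
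\end{proof}

\begin{lem}\label{PL}
Let $\Phi$ be holomorphic in $\Cp$ with $|\Phi|\le1$, and let $b\ge0$. If $|\Phi(p)|\lesssim e^{-bp}$ for real $p\ge1$, then $|\Phi(p)|\le e^{-b\re p}$ in $\Cp$.
\end{lem}

\begin{proof}
The function $e^{bp}\Phi(p)$ is of exponential type and is bounded on the positive real axis. Its modulus has upper limit at most one at each point of the imaginary axis. The Phragm\'en--Lindel\"of theorem in the two quadrants shows that it is bounded, and then the same theorem in $\Cp$ bounds it by one.
\end{proof}

\section{Gaps in the support of a solution}\label{sec:gaps}

\subsection{Vanishing times and the gap function}

\begin{defn}
Let $H$ be admissible, $0\ne f\in L^2(M)$ and $u(t)=e^{-itH}f$. The set of \emph{vanishing times} on an open set $\omega\subseteq M$ is
\[
E_\omega=\{t\in\R:\ u(t)=0\text{ almost everywhere on }\omega\}.
\]
The \emph{gap function} at a nonempty set $K\subseteq M$ is
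\[
\rho_K(t)=\dist(K,\supp u(t)),\qquad t\in\R.
\]
When $M=\R^d$ and $K=\{0\}$ we write $\rho_0$.
\end{defn}

To describe $\rho_0$ we need the entropy of a finite set of times. Put $\Lambda(x)=x\log(e/x)$. This function increases on $[0,1]$ from $0$ to $1$. For $F=\{t_1<\dots<t_n\}\subseteq\R$ let $\theta_j=\theta(t_j)$, $\theta_0=0$, $\theta_{n+1}=1$ and
\[
\kappa(F)=\sum_{j=0}^n\Lambda(\theta_{j+1}-\theta_j)\ge1.
\]

\begin{defn}
A function $\rho:\R\to[0,\infty)$ is \emph{$\kappa$-bounded} if there is $B>0$ such that
\begin{equation}\label{kbounded}
\sum_{t\in F}\frac{\rho(t)^2}{4(1+t^2)}\le B\,\kappa(F)\qquad\text{for all finite }F\subseteq\R.
\end{equation}
\end{defn}

\subsection{A Gaussian transform for the free equation}

In this subsection $H=-\Delta$ on $\R^d$. The heat kernel
\[
\gamma_\zeta(x)=(4\pi\zeta)^{-d/2}e^{-|x|^2/(4\zeta)},\qquad\zeta\in\Cp,
\]
satisfies $e^{it\Delta}\gamma_\zeta=\gamma_{\zeta+it}$. If $d\ge2$, let $\ell\ge1$ be an integer and $Y(x)=(x_1+ix_2)^\ell$. If $d=1$, let $\ell=1$ and $Y(x)=x$. Set $\nu=\ell+d/2-1>0$. Let $\cR_\ell$ be the closed subspace of $L^2(\R^d)$ that consists of the functions
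\begin{equation}\label{radial}
f(x)=Y(x)|x|^{-2\nu}k(|x|^2).
\end{equation}
In polar coordinates $\|f\|^2=c\int_0^\infty|k(y)|^2y^{-\nu}\,\dd y$, with $c=c(d,\ell)>0$.

\begin{defn}
For $f\in\cR_\ell$ and $\zeta\in\Cp$ we set
\[
\cT f(\zeta)=c^{-1}\zeta^{-\nu-1}\int_{\R^d}f(x)\overline{Y(x)}e^{-|x|^2/(4\zeta)}\,\dd x=\zeta^{-\nu-1}\cL k\Big(\frac1{4\zeta}\Big),
\]
where $\cL k(p)=\int_0^\infty k(y)e^{-py}\,\dd y$.
\end{defn}

This is the classical passage from radial functions to a weighted Bergman space. It turns gaps into decay at the boundary.

\begin{prop}\label{transform}
\begin{enumerate}
\item If $0\ne f\in\cR_\ell$, then the gap function of $e^{it\Delta}f$ is given by
\[
\frac{\rho_0(t)^2}4=-\limsup_{s\to0+}\,s\log|\cT f(s+it)|,\qquad t\in\R.
\]
\item Let $g$ be holomorphic in $\D$ with $|g(z)|\lesssim(1-|z|)^{-N}$, where $0\le2N<\nu$. Then $\cT f(\zeta)=(1+\zeta)^{-\nu-1}g(z(\zeta))$ for some $f\in\cR_\ell$.
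\end{enumerate}
\end{prop}

\begin{proof}
(1) Direct differentiation gives $Y(\partial)\gamma_\zeta=(-2\zeta)^{-\ell}Y\gamma_\zeta$, and the same holds for $\overline Y$. The functions $Y\gamma_\zeta$ span a dense subspace of $\cR_\ell$, because $\cL$ is injective. Hence $\cR_\ell$ is invariant under $e^{it\Delta}$. Moreover $\cT f(\zeta)$ is a constant multiple of $\int f\,\overline Y(\partial)\gamma_\zeta$, so
\[
\cT(e^{it\Delta}f)(\zeta)=\cT f(\zeta+it).
\]
We may therefore assume $t=0$. Then $\rho_0(0)^2=a$, where $a=\inf\supp k$, and the claim is that
\[
\limsup_{p\to+\infty}p^{-1}\log|\cL k(p)|=-a.
\]
Since $e^{-y}k\in L^1\cap L^2$, the left hand side is at most $-a$. Suppose that it is less than $-b$ for some $b>a$. Lemma \ref{PL} gives $|\cL k(1+p)|\lesssim e^{-b\re p}$ in $\Cp$. By the Paley--Wiener theorem $k$ vanishes on $(0,b)$, which is a contradiction.

(2) We need $k$ such that $\cL k=\Psi$, where
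\[
\Psi(p)=(1+4p)^{-\nu-1}g\Big(\frac{4p-1}{4p+1}\Big).
\]
By \eqref{cayley} we have $|\Psi(p)|\lesssim|1+4p|^{2N-\nu-1}(\re p)^{-N}$, and thus
\[
I(\sigma):=\int_\R|\Psi(\sigma+i\tau)|^2\,\dd\tau\lesssim\sigma^{-2N}(1+\sigma)^{4N-2\nu-1},\qquad\sigma>0.
\]
So $I$ is bounded on each interval $[\sigma_0,\infty)$ with $\sigma_0>0$. The Paley--Wiener theorem gives $\Psi=\cL k$ with $I(\sigma)=2\pi\int_0^\infty|k(y)|^2e^{-2\sigma y}\,\dd y$. Finally
\[
2\pi\Gamma(\nu)\int_0^\infty|k(y)|^2(2y)^{-\nu}\,\dd y=\int_0^\infty I(\sigma)\sigma^{\nu-1}\,\dd\sigma<\infty,
\]
since $2N<\nu$. Hence \eqref{radial} defines an element of $\cR_\ell$.
\end{proof}

\section{Preparation for the main result}\label{sec:prep}

We have to bound the number of boundary points at which a holomorphic function decays like a heat kernel. The first lemma treats bounded functions. It says that each such point contributes an atomic inner factor.

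\begin{mainlem}\label{bounded}
Let $\fy$ be holomorphic in $\Cp$ with $|\fy|\le1$, and let $\mu:\R\to[0,\infty)$. Suppose that for each $t\in\R$ there is $C_t$ such that
\[
|\fy(s+it)|\le C_te^{-\mu(t)/s},\qquad0<s\le1.
\]
Then
\[
|\fy(\zeta)|\le\exp\Big(-\sum_{t\in\R}\mu(t)\re\frac1{\zeta-it}\Big),\qquad\zeta\in\Cp.
\]
\end{mainlem}

\begin{proof}
For a finite set $F\subseteq\R$ put
\[
\fy_F(\zeta)=\fy(\zeta)\exp\Big(\sum_{t'\in F}\frac{\mu(t')}{\zeta-it'}\Big).
\]
It suffices to prove $|\fy_F|\le1$, and we use induction on the number of elements of $F$. The case $F=\emptyset$ is the hypothesis. Suppose $|\fy_F|\le1$ and $t\notin F$. The exponential factor is bounded on the segment $\{s+it:0<s\le1\}$. Therefore $\Phi(p)=\fy_F(it+1/p)$ satisfies the assumptions of Lemma \ref{PL} with $b=\mu(t)$. The conclusion of that lemma is $|\fy_{F\cup\{t\}}|\le1$.
\end{proof}

The second lemma allows power growth. The total mass may then be infinite, but it is controlled by the entropy.

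\begin{mainlem}\label{growth}
Let $g$ be holomorphic in $\D$ with $g(0)\ne0$ and $|g(z)|\le C_0(1-|z|)^{-N}$, where $N\ge0$. Let $F\subseteq\R$ be finite. Suppose that for each $t\in F$ there are $m_t\ge0$ and $C_t>0$ such that
\begin{equation}\label{horo}
\log|g(z)|\le-m_tP(z,w_t)+C_t\log\frac e{1-|z|}
\end{equation}
for all $z\in\D$ near $w_t$. Then
\[
\sum_{t\in F}m_t\le\frac43\Big(\log\frac{C_0}{|g(0)|}+4N\kappa(F)\Big).
\]
\end{mainlem}

\begin{proof}
Let $S=\sum_{t\in F}m_t$, $W=\{w_t:t\in F\}\cup\{-1\}$ and $\delta(z)=\dist(z,W)$. Let $\psi>0$ be the Poisson integral of the function $\log(4/\delta)$ on $\T$. For each $w\in W$, the function $\log(4/|z-w|)$ is the Poisson integral of its boundary values, and these are at most $\log(4/\delta)$. Hence
\begin{equation}\label{psilower}
\psi(z)\ge\log(4/\delta(z)),\qquad z\in\D.
\end{equation}
A point of $\T$ at angular distance $2\pi y\le\pi$ from $W$ has $\delta\ge4y$. So an arc of $\T\setminus W$ of normalized length $x$ contributes at most $2\int_0^{x/2}\log(1/y)\,\dd y\le2\Lambda(x)$ to $\psi(0)$. Thus $\psi(0)\le2\kappa(F)$.

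Consider the open set
\[
\Omega=\{z\in\D:\ 1-|z|>\delta(z)^2/8\}.
\]
It contains $0$, and $\partial\Omega\cap\T\subseteq W$. For $\ep>0$ the function
\[
v(z)=\log|g(z)|+\sum_{t\in F}m_tP(z,w_t)-2N\psi(z)-\ep\sum_{w\in W}\re\,(1-\overline wz)^{-1/2}
\]
is subharmonic in $\D$. Note that $\re\,(1-\overline wz)^{-1/2}\ge(2|z-w|)^{-1/2}$.

On $\overline\Omega\cap\D$ we have, by \eqref{psilower},
\begin{equation}\label{loginOmega}
\log\frac1{1-|z|}\le2\log\frac4{\delta(z)}\le2\psi(z).
\end{equation}
On $\partial\Omega\cap\D$ we also have $P(z,w_t)\le2(1-|z|)/\delta(z)^2=1/4$. Therefore $v\le\log C_0+S/4$ on $\partial\Omega\cap\D$.

Next let $z\to w\in W$ inside $\Omega$. The Poisson kernels with other poles stay bounded. We use \eqref{horo} if $w=w_t$, and the growth bound on $g$ if $w=-1$. Together with the first inequality in \eqref{loginOmega} this gives
\[
v(z)\le C\log\frac4{|z-w|}-\ep(2|z-w|)^{-1/2}\longrightarrow-\infty.
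\]
By the maximum principle $v(0)\le\log C_0+S/4$. Letting $\ep\to0$ we obtain
\[
\log|g(0)|+S-2N\psi(0)\le\log C_0+S/4,
\]
and the lemma follows.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{thm}\label{main}
Let $H$ be admissible, $0\ne f\in L^2(M)$ and $u(t)=e^{-itH}f$.
\begin{enumerate}
\item For every nonempty open set $K\subseteq M$ and every $\zeta\in\Cp$,
\begin{equation}\label{multiDG}
\|\one_Ke^{-\zeta H}f\|\le\exp\Big(-\frac14\sum_{t\in\R}\rho_K(t)^2\re\frac1{\zeta-it}\Big)\|f\|,
\end{equation}
and $\sum_{t\in\R}\rho_K(t)^2/(1+t^2)<\infty$.
\item For every nonempty open set $\omega\subseteq M$ we have $\sum_{t\in E_\omega}(1+t^2)^{-1}<\infty$.
\item We have $\supp u(t)=M$ for all but countably many $t\in\R$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume $\|f\|=1$, and let $\psi=\one_K\psi$ be a unit vector in $L^2(M)$. Since $H\ge0$, the function $\fy(\zeta)=(e^{-\zeta H}f,\psi)$ is holomorphic in $\Cp$ and $|\fy|\le1$. By Lemma \ref{DG},
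\[
|\fy(s+it)|=|(e^{-sH}u(t),\psi)|\le e^{-\rho_K(t)^2/(4s)},\qquad s>0,\quad t\in\R.
\]
Main Lemma \ref{bounded} applies with $\mu=\rho_K^2/4$. Taking the supremum over $\psi$ proves \eqref{multiDG}. By Lemma \ref{UC} the left hand side of \eqref{multiDG} is positive for some real $\zeta=s>0$, so the sum in the exponent is finite there. Since
\[
\re\frac1{s-it}=\frac s{s^2+t^2}\ge\frac{\min(s,1/s)}{1+t^2},
\]
this proves (1).

For (2), choose a ball of radius $2r>0$ contained in $\omega$, and let $K$ be the concentric ball of radius $r$. Then $\rho_K\ge r$ on $E_\omega$, and (1) applies. Finally, if $\supp u(t)\ne M$, then $t\in E_\omega$ for some $\omega$ in a fixed countable base of the topology. Thus (2) implies (3).
\end{proof}

For example, let $H=-\Delta+|x|^2$. Up to phase factors, the operators $e^{-itH}$ are the fractional Fourier transforms, which depend periodically on $t$. So only finitely many fractional Fourier transforms of a nonzero function in $L^2(\R^d)$ can vanish on a given nonempty open set.

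The estimate \eqref{multiDG} is stable when vanishing is replaced by smallness.

\begin{prop}\label{stable}
Let $F\subseteq\R$ be finite and nonempty, and let $D>0$. There is a constant $C$, depending only on $F$ and $D$, with the following property. If $H$ is admissible, and $K\subseteq\omega\subseteq M$ are nonempty open sets with $\dist(K,M\setminus\omega)\ge D$, then for $f\in L^2(M)$ and $\zeta\in\Cp$
\[
\|\one_Ke^{-\zeta H}f\|\le\exp\Big(-\frac{D^2}4\sum_{t\in F}\re\frac1{\zeta-it}\Big)\|f\|+C\sum_{t\in F}\|\one_\omega e^{-itH}f\|.
\]
\end{prop}

\begin{proof}
Let $\Theta_t(\zeta)=\exp(-D^2/(4(\zeta-it)))$ and $\Theta=\prod_{t\in F}\Theta_t$. Each $\zeta\in\Cp$ is at a fixed positive distance from all but at most one of the points $it$, $t\in F$. Hence $\sum_{t\in F}|\Theta/\Theta_t|$ is bounded below by a positive number. By Carleson's corona theorem \cite{Carleson2}, there are bounded holomorphic functions $g_t$ in $\Cp$ such that $\sum_{t\in F}g_t\Theta/\Theta_t=1$. Put $C'=\sum_{t\in F}\sup|g_t|$.

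Let $f$, $u$, $\psi$ and $\fy$ be as in the preceding proof, and set $\ep=\sum_{t\in F}\|\one_\omega u(t)\|$. For $t\in F$ write $\fy=\fy_t+e_t$, where
\[
\fy_t(\zeta)=(e^{-(\zeta-it)H}\one_{M\setminus\omega}u(t),\psi),\qquad e_t(\zeta)=(e^{-(\zeta-it)H}\one_\omega u(t),\psi).
\]
Then $|e_t|\le\ep$. By Lemma \ref{DG} and Main Lemma \ref{bounded}, $|\fy_t|\le|\Theta_t|$. Consequently
\[
\fy=\Theta\Phi+e,\qquad\Phi=\sum_{t\in F}g_t\frac{\fy_t}{\Theta_t},\qquad e=\sum_{t\in F}g_t\frac\Theta{\Theta_t}e_t,
\]
where $\Phi$ is bounded and $|e|\le C'\ep$. At every point of $i(\R\setminus F)$ we have $|\Theta|\to1$, so $\limsup|\Phi|\le1+C'\ep$ there. The maximum principle for bounded functions gives $|\Phi|\le1+C'\ep$ in $\Cp$. Thus $|\fy|\le|\Theta|+2C'\ep$, and we take the supremum over $\psi$.
\end{proof}

On a compact manifold this bounds the number of observations that are needed in terms of the square root of the energy.

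\begin{cor}\label{compact}
Let $M$ be compact, $H=-\Delta$, and let $\omega\subseteq M$ be nonempty and open. There is $C_\omega>0$ with the following property. If $\lambda\ge1$, and $F$ is a finite set of at least $C_\omega\lambda$ points in an interval of length one, then
\[
\|f\|\le C\sum_{t\in F}\|\one_\omega e^{it\Delta}f\|\qquad\text{whenever }\|\nabla f\|\le\lambda\|f\|,
\]
with $C$ independent of $f$.
\end{cor}

\begin{proof}
Choose $K$ and $D$ as in Proposition \ref{stable}. Let $\Pi_\mu$ be the spectral projection of $H$ on $[0,\mu^2]$. We use the spectral inequality \cite{LR,JL}: there is $C_1$ such that $\|\Pi_\mu v\|\le e^{C_1\mu}\|\one_K\Pi_\mu v\|$ for all $\mu\ge1$ and $v\in L^2(M)$.

Let $\|f\|=1$, $\|\nabla f\|\le\lambda$, and $v=e^{-\zeta H}f$ with $\re\zeta=1/\lambda$. Chebyshev's inequality gives $\|\Pi_{2\lambda}f\|^2\ge3/4$. For $a\ge2$ we therefore have $\|\Pi_{a\lambda}v\|\ge e^{-5\lambda}$ and $\|v-\Pi_{a\lambda}v\|\le e^{-a^2\lambda}$. Fix $a\ge2$ with $a^2\ge C_2:=C_1a+6$. Then
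\begin{equation}\label{lower}
\|\one_Kv\|\ge e^{-(C_1a+5)\lambda}-e^{-a^2\lambda}\ge e^{-C_2\lambda}.
\end{equation}

If $F$ has $n$ points, some interval of length $1/\lambda$ contains at least $n/(2\lambda)$ of them. Choose $\operatorname{Im}\zeta$ in that interval. Each of these points satisfies $\re\,(\zeta-it)^{-1}\ge\lambda/2$, so the exponential in Proposition \ref{stable} is at most $e^{-D^2n/16}$. If $n\ge16D^{-2}(C_2+1)\lambda$, this is less than half of the right hand side of \eqref{lower}, and the claim follows.
\end{proof}

\section{Existence of a solution with assigned gaps}\label{sec:exist}

In this section $H=-\Delta$ on $\R^d$. We first show that parts (2) and (3) of Theorem \ref{main} cannot be improved.

\begin{thm}\label{finite}
Let $d\ge1$, and let $\rho:\R\to[0,\infty)$ satisfy $\sum_{t\in\R}\rho(t)^2/(1+t^2)<\infty$. Then there is $0\ne f\in L^2(\R^d)$ such that $\rho_0=\rho$.
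\end{thm}

\begin{proof}
Define
\[
g(z)=\exp\Big(-\sum_{t\in\R}\frac{\rho(t)^2}{4(1+t^2)}\,\frac{w_t+z}{w_t-z}\Big),\qquad z\in\D.
\]
The series converges locally uniformly, and $0<|g|\le1$. By \eqref{cayley},
\[
s\log|g(z(s+it))|=-\frac14\sum_{t'\in\R}\rho(t')^2\frac{s^2}{s^2+(t-t')^2}.
\]
For $s\le1$ the last fraction is at most $2(1+t^2)/(1+t'^2)$. By dominated convergence the expression tends to $-\rho(t)^2/4$ as $s\to0$. Apply both parts of Proposition \ref{transform}, with $\ell=1$ and $N=0$.
\end{proof}

\begin{cor}\label{charact}
Let $d\ge1$, let $\omega\subseteq\R^d$ be an open ball, and let $E\subseteq\R$.
\begin{enumerate}
\item We have $E=E_\omega$ for some nonzero solution if and only if the sum $\sum_{t\in E}(1+t^2)^{-1}$ is finite.
\item The functions $e^{-it\Delta}v$, with $t\in E$ and $v=\one_\omega v\in L^2(\R^d)$, span a dense subspace of $L^2(\R^d)$ if and only if this sum is infinite.
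\item We have $E=\{t:0\notin\supp u(t)\}$ for some nonzero solution if and only if $E$ is countable.
\end{enumerate}
\end{cor}

\begin{proof}
By translation we may assume that $\omega$ has center $0$ and radius $r$. Then $E_\omega=\{t:\rho_0(t)\ge r\}$. So (1) follows from Theorem \ref{main} and from Theorem \ref{finite} with $\rho=r\one_E$. A function $f$ is orthogonal to the subspace in (2) exactly when $e^{it\Delta}f$ vanishes on $\omega$ for all $t\in E$, so (1) implies (2). For (3), use Theorem \ref{main}, and Theorem \ref{finite} with a function $\rho$ that is positive exactly on $E$ and small enough.
\end{proof}

Part (2) is the criterion for approximate controllability by finitely many impulses that act in $\omega$ at times taken from $E$. By Theorem \ref{main}, divergence of the sum is sufficient for every admissible Hamiltonian and every nonempty open $\omega$.

We now characterize the gap function at a point.

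\begin{thm}\label{entropy}
Let $d\ge2$ and $\rho:\R\to[0,\infty)$. There is $0\ne f\in L^2(\R^d)$ such that
\[
\dist(0,\supp e^{it\Delta}f)=\rho(t)\qquad\text{for all }t\in\R
\]
if and only if $\rho$ is $\kappa$-bounded. The condition is necessary also when $d=1$.
\end{thm}

\begin{proof}
Suppose that $f\ne0$ has the gap function $\rho$. Since $e^\Delta f$ is real analytic and not zero, there is a multi-index $\alpha$ such that the holomorphic function
\[
\fy(\zeta)=\partial^\alpha(e^{\zeta\Delta}f)(0)=\int_{\R^d}f(x)\,\partial^\alpha\gamma_\zeta(-x)\,\dd x,\qquad\zeta\in\Cp,
\]
satisfies $\fy(1)\ne0$. By Plancherel's theorem $|\fy(\zeta)|\lesssim(\re\zeta)^{-N}$, where $N=|\alpha|/2+d/4$. Define $g$ by $g(z(\zeta))=\fy(\zeta)$. By \eqref{cayley} we have $\re\zeta\ge(1-|z|)/4$. Hence $g(0)\ne0$ and $|g(z)|\lesssim(1-|z|)^{-N}$.

Fix $t$, and let $\eta\in\Cp$ with $|\eta|\le1$. Put $b=\re(1/\eta)\ge\re\eta$. We have
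\begin{gather*}
\fy(it+\eta)=\int_{|x|\ge\rho(t)}u(t,x)\,\partial^\alpha\gamma_\eta(-x)\,\dd x,\\
|\partial^\alpha\gamma_\eta(x)|\lesssim|\eta|^{-d/2-|\alpha|}(1+|x|)^{|\alpha|}e^{-b|x|^2/4}.
\end{gather*}
For $|x|\ge\rho(t)$ we have $b|x|^2\ge b\rho(t)^2+(\re\eta)(|x|^2-\rho(t)^2)$. So the Cauchy--Schwarz inequality gives
\[
|\fy(it+\eta)|\le C_t(\re\eta)^{-d-2|\alpha|}\exp\Big(-\frac{\rho(t)^2}4\re\frac1\eta\Big).
\]
By \eqref{cayley} this implies \eqref{horo} with $m_t=\rho(t)^2/(4(1+t^2))$. Main Lemma \ref{growth} and $\kappa\ge1$ now give \eqref{kbounded}.

Conversely, let $d\ge2$ and suppose that \eqref{kbounded} holds. Define $m$ on $[0,1]$ by $m(\theta(t))=\rho(t)^2/(4(1+t^2))$ and $m(0)=m(1)=0$. Let $h$ be the harmonic function of Theorem \ref{harmonic}, and let $g$ be holomorphic in $\D$ with $|g|=e^h$. Then $|g(z)|\lesssim(1-|z|)^{-2B}$. For fixed $t$ and small $s$, the number $1-|z(s+it)|$ is comparable to $s$. Thus \eqref{atom} and \eqref{cayley} give
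\[
\lim_{s\to0+}s\log|g(z(s+it))|=-(1+t^2)\,m(\theta(t))=-\frac{\rho(t)^2}4.
\]
Since $d\ge2$, we can take $\ell$ so large that $\nu>4B$. Proposition \ref{transform} gives a nonzero $f\in\cR_\ell$ with $\rho_0=\rho$.
\end{proof}

\begin{rem}
The entropy condition is strictly weaker than the hypothesis of Theorem \ref{finite}. Let $m(\theta)=2^{-k}$ when $\theta\in(0,1)$ is an odd multiple of $2^{-k}$, and $m=0$ elsewhere. Then $\sum m=\infty$. For a finite set $X\subseteq(0,1)$, the points of $X$ of level $k$ contribute at most the measure of $\{x\in(0,1):\dist(x,X)<2^{-k}\}$ to $\sum_Xm$. Hence $\sum_Xm\le\int_0^1\log_2(1/\dist(x,X))\,\dd x$, which is bounded by a constant times the entropy. So the summability in Theorem \ref{main} (1) fails if the open set $K$ is replaced by a point.
\end{rem}

\appendix

\section{Harmonic functions with assigned atoms}\label{appendix}

Here we construct the function used in the proof of Theorem \ref{entropy}. The result belongs to Korenblum's theory of premeasures \cite{Korenblum}. For point masses it can be obtained by minimizing over partitions. We write $w(\theta)=-e^{-2\pi i\theta}$, so that $w(\theta(t))=w_t$.

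Let $B>0$ and $m:[0,1]\to[0,\infty)$, with $m(0)=m(1)=0$. The \emph{cost} of a partition $Q=\{x=\theta_0<\dots<\theta_{n+1}=y\}$ of $[x,y]\subseteq[0,1]$, where $n\ge0$, is
\[
c(Q)=B\sum_{j=0}^n\Lambda(\theta_{j+1}-\theta_j)-\sum_{j=1}^nm(\theta_j).
\]
We assume that all partitions of $[0,1]$ have nonnegative cost. For the function $m$ in the proof of Theorem \ref{entropy}, this is exactly \eqref{kbounded}.

\begin{lem}\label{primitive}
Let $U(0)=0$, and for $0<y\le1$ let $U(y)$ be the infimum of the costs of the partitions of $[0,y]$. Then $|U|\le B$, $U(1)\ge0$, and
\begin{equation}\label{modulus}
U(y)-U(x)\le B\Lambda(y-x)-m(x),\qquad0\le x<y\le1.
\end{equation}
For $0<\theta<1$ we have $U(\theta-)=U(\theta)$ and $U(\theta+)=U(\theta)-m(\theta)$.
\end{lem}

\begin{proof}
Joining partitions shows that
\begin{equation}\label{join}
U(y)\le U(x)-m(x)+c(Q)
\end{equation}
for every partition $Q$ of $[x,y]$. By assumption $U(1)\ge0$, so $U$ is finite. The choice $Q=\{x,y\}$ gives \eqref{modulus}, and then $|U|\le B$.

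By \eqref{modulus}, $U(\theta)\le\liminf_{x\uparrow\theta}U(x)$. Moving the last point of a partition of $[0,\theta]$ slightly to the left does not increase its cost, so $\limsup_{x\uparrow\theta}U(x)\le U(\theta)$. This proves $U(\theta-)=U(\theta)$.

Letting first $x\downarrow\theta$ and then $y\downarrow\theta$ in \eqref{modulus}, we see that $U(\theta+)$ exists. Taking $x=\theta$ gives $U(\theta+)\le U(\theta)-m(\theta)$.

For the reverse inequality let $Q$ be a partition of $[0,y]$ with $y>\theta$. Let $x$ be its first point to the right of $\theta$, and let $Q'=Q\cap[0,x]$. Then $c(Q')\ge U(\theta)-m(\theta)$. Indeed, if $\theta\in Q$ this follows by omitting the last interval of $Q'$, and otherwise by moving $x$ to $\theta$. By \eqref{join}, $c(Q)-c(Q')\ge U(y)-U(x)$. Thus
\[
U(y)\ge U(\theta)-m(\theta)+\inf_{\theta<x\le y}\big(U(y)-U(x)\big).
\]
The infimum tends to zero as $y\downarrow\theta$, because $U(\theta+)$ exists.
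\end{proof}

\begin{thm}\label{harmonic}
There is a real harmonic function $h$ in $\D$ such that
\[
h(z)\le2B\log\frac\pi{1-|z|},\qquad z\in\D,
\]
and, for every $\theta_0\in(0,1)$,
\begin{equation}\label{atom}
\lim_{z\to w(\theta_0)}(1-|z|)\big(h(z)+m(\theta_0)P(z,w(\theta_0))\big)=0.
\end{equation}
\end{thm}

\begin{proof}
Extend $U(\theta)-\theta U(1)$ from $[0,1]$ to a $1$-periodic function $\widetilde U$. It is bounded and has at most countably many discontinuities. Since $U(1)\ge0$, \eqref{modulus} gives
\[
\widetilde U(y)-\widetilde U(x)\le2B\Lambda(y-x),\qquad0<y-x\le1.
\]
Define the harmonic function
\[
h(z)=-\int_0^1\widetilde U(\theta)\,\partial_\theta P(z,w(\theta))\,\dd\theta.
\]
If $z=rw(\phi)$ then $P(z,w(\theta))=p_r(\theta-\phi)$, where $p_r(\sigma)=P(r,e^{2\pi i\sigma})$ is even and decreases on $[0,1/2]$. We integrate by parts, and use $\Lambda'(x)=\log(1/x)$ and $|1-e^{2\pi i\sigma}|\le2\pi|\sigma|$. This gives
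\begin{align*}
h(z)&=\int_0^{1/2}(-p_r'(\sigma))\big(\widetilde U(\phi+\sigma)-\widetilde U(\phi-\sigma)\big)\,\dd\sigma\\
&\le2B\int_0^{1/2}(-p_r'(\sigma))\Lambda(2\sigma)\,\dd\sigma
\le4B\int_0^{1/2}p_r(\sigma)\log\frac1{2\sigma}\,\dd\sigma\\
&\le2B\int_{-1/2}^{1/2}p_r(\sigma)\log\frac\pi{|1-e^{2\pi i\sigma}|}\,\dd\sigma=2B\log\frac\pi{1-r}.
\end{align*}

To prove \eqref{atom}, let $S$ be the $1$-periodic function with $S(\theta)=\theta_0-\theta$ on $(\theta_0,\theta_0+1]$. It is left continuous and jumps by one at $\theta_0$. By Lemma \ref{primitive}, the bounded function $R=\widetilde U+m(\theta_0)S$ is continuous at $\theta_0$. Integration by parts in the term containing $S$ gives
\[
h(z)+m(\theta_0)\big(P(z,w(\theta_0))-1\big)=-\int_0^1\big(R(\theta)-R(\theta_0)\big)\,\partial_\theta P(z,w(\theta))\,\dd\theta.
\]
We have $\int_0^1|\partial_\theta P|\,\dd\theta\le2p_r(0)\le4/(1-|z|)$. Outside any neighborhood of $\theta_0$, the function $\partial_\theta P$ stays bounded as $z\to w(\theta_0)$. Hence the right hand side is $o(1/(1-|z|))$.
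\end{proof}

\end{document}
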